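\documentclass[english]{amsart}

\usepackage{a4wide,hyperref,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\intd{\mathop{}\!\mathrm{d}}
\newcommand\Md{\mathrm M^{\mathrm d}}
\newcommand\ind[1]{1_{#1}}
\newcommand\lm[1]{\mathcal{L}(#1)}
\DeclareMathOperator\sle{l}

\title{Weighted fractional Poincar\'e inequalities via subdivision of segments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of the weighted fractional Poincar\'e--Sobolev inequality of Myyryl\"ainen, P\'erez and Weigt. It covers general Radon measures and the whole range of parameters, and gives an explicit dimensional constant. The Bourgain--Brezis--Mironescu factor is obtained by cutting segments into equal pieces. No isoperimetric or Poincar\'e inequality is taken as known.
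\end{abstract}

\maketitle

\section{Introduction}

For a cube $Q\subset\mathbb R^n$ and $0<\delta<1$, the fractional Poincar\'e--Sobolev inequality with $p=1$ reads
\begin{equation}
\label{eq:bbm}
\biggl(\int_Q|f-f_Q|^{\frac n{n-\delta}}\intd x\biggr)^{\frac{n-\delta}n}
\leq
C(1-\delta)\int_Q\int_Q\frac{|f(x)-f(y)|}{|x-y|^{n+\delta}}\intd y\intd x ,
\end{equation}
with $C$ depending only on $n$. The factor $1-\delta$, which keeps the right-hand side bounded for smooth $f$ as $\delta\to1$, was found by Bourgain, Brezis and Mironescu~\cite{BBM02} by means of Fourier analysis. Maz'ya and Shaposhnikova~\cite{MS} approached it through a Hardy inequality, and Ponce~\cite{Ponce} through compactness.

Poincar\'e inequalities with a measure $\mu$ on the left and the gradient on the right go back to Meyers and Ziemer~\cite{MZ} and to Franchi, P\'erez and Wheeden~\cite{FPW}. After work of Hurri-Syrj\"anen, Mart\'inez-Perales, P\'erez and V\"ah\"akangas~\cite{HMPV}, the fractional version
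\begin{equation}
\label{eq:main}
\biggl(\int_Q|f-f_Q|^q\intd\mu\biggr)^{\frac1q}
\leq
C(1-\delta)\int_Q\int_Q\frac{|f(x)-f(y)|}{|x-y|^{n+\delta}}\intd y\,
(\Md_{\alpha,Q}\mu(x))^{\frac1q}\intd x
\end{equation}
was established by Myyryl\"ainen, P\'erez and Weigt~\cite[Theorem~4.1]{MPW}. Here $0\leq\delta<1$, $1\leq q\leq\frac n{n-\delta}$, $\alpha=n-q(n-\delta)$, and $\Md_{\alpha,Q}\mu$ is the dyadic fractional maximal function. The core of their proof is an isoperimetric inequality for annuli of a fixed size~\cite[Lemmas~3.1--3.3]{MPW}. It is derived from the relative isoperimetric inequality for sets of finite perimeter, a comparison of shifted annuli and two successive decompositions into cubes. A further decomposition and a splitting of the levels of $f$ at the mean and at the median then lead to~\eqref{eq:main}.

Related inequalities are known under additional assumptions on the measure. For measures with polynomial growth, they follow from the fractional boxing inequality of Ponce and Spector~\cite{PS}, whose proof quotes the Bourgain--Brezis--Mironescu inequality. Huang, Lahti, Li and Wang~\cite{HLLW} extended these results to John domains. Lorist and Wagenaar~\cite{LW} deduce two-weight inequalities from unweighted ones. In the critical case, to which \eqref{eq:main} belongs, they use sparse domination and an $A_\infty$ condition. For self-improving methods with Muckenhoupt weights, see Claros, P\'erez and Zheng~\cite{CPZ}.

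In this note we prove \eqref{eq:main} in the full generality of~\cite{MPW}, see Theorem~\ref{thm:main}. The only tools we quote are the Lebesgue density theorem, Fubini's theorem and Minkowski's inequality. There are two simplifications. First, an isoperimetric estimate that is \emph{linear} in the volume is enough. Such an estimate, Lemma~\ref{lem:iso}, follows from the triangle inequality along a segment, and it replaces both the relative isoperimetric inequality and the whole of~\cite[Section~3]{MPW}. Second, we subtract the mean from each level set separately. The theorem then reduces to a single pointwise bound for characteristic functions, and no median or splitting of the levels is needed.

The individual devices are not new. The reduction to level sets is that of Federer and Fleming~\cite{FF} and Maz'ya~\cite{Mazya}, with the fractional coarea formula of Visintin~\cite{Visintin}. Covering a set at the scales where its density is intermediate is the idea behind the boxing inequalities of Gustin~\cite{Gustin} and of~\cite{PS}. We take its dyadic form from~\cite{MPW}, as well as the way the maximal function enters and the idea of obtaining $1-\delta$ from a sum over scales. Subadditivity of differences along a segment is classical, and was used for fractional seminorms by Bourgain, Brezis and Mironescu~\cite{BBM01}, Ponce~\cite{Ponce}, and Dyda and Kassmann~\cite{DK}. Our contribution is to show that these devices alone give a short proof of~\eqref{eq:main}.

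\section{Preliminaries}

Throughout, $n\geq1$ and $\mathcal L$ is the Lebesgue measure on $\mathbb R^n$. Cubes are closed and parallel to the axes, although every argument can be read with half-open cubes instead. A cube $Q$ has side length $\sle(Q)$, and $f_Q$ is the mean of $f$ over $Q$ with respect to $\mathcal L$. For the density of a measurable set $E$ in $Q$ we write
\[
\theta_E(Q)=\frac{\lm{Q\cap E}}{\lm Q}.
\]

The family $\mathcal D(Q)$ consists of $Q$ and all cubes obtained from it by repeatedly bisecting the sides. Two such cubes are either nested or have disjoint interiors. For a Radon measure $\mu$ and $x\in Q$, set
\[
\Md_{\alpha,Q}\mu(x)=\sup_{x\in P\in\mathcal D(Q)}\sle(P)^{\alpha-n}\mu(P).
\]

We use one stopping time, the standard one of Calder\'on and Zygmund.

\begin{lemma}
\label{lem:CZ}
Suppose that $E$ is a measurable subset of a cube $Q$ with $\theta_E(Q)\leq\frac12$. Then there is a family $\mathcal P\subset\mathcal D(Q)$ of cubes with pairwise disjoint interiors such that
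\begin{enumerate}[(i)]
\item $2^{-n-1}<\theta_E(P)\leq\frac12$ for all $P\in\mathcal P$,
\item $\mathcal P$ covers $\mathcal L$-almost every point of $E$, and every interior point of $E$ relative to $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal P$ consist of the maximal cubes $P\in\mathcal D(Q)$ with $\theta_E(P)>2^{-n-1}$. Such a cube either equals $Q$, or has a parent $P'$ and satisfies $\theta_E(P)\leq2^n\theta_E(P')\leq\frac12$. This gives (i). If $x$ is a Lebesgue density point or a relative interior point of $E$, then $\theta_E(P)\to1$ as $P\in\mathcal D(Q)$ shrinks to $x$. This gives (ii).
\end{proof}

\section{Linear fractional isoperimetric inequality}

The factor $1-\delta$ is produced in this section. Apart from the value of the constant, the lemma is a known consequence of~\eqref{eq:bbm}, compare~\cite[Section~4]{PS}. We prove it directly. Put $c_n=n^{\frac{n+1}2}$.

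\begin{lemma}
\label{lem:iso}
Suppose that $0\leq\delta<1$, that $P$ is a cube and that $E$ is a measurable set with $\theta_E(P)\leq\frac12$. Then
\[
\theta_E(P)\sle(P)^{n-\delta}
\leq
c_n(1-\delta)\int_P\int_P\frac{|\ind E(x)-\ind E(y)|}{|x-y|^{n+\delta}}\intd y\intd x .
\]
\end{lemma}

\begin{proof}
Let $d=\sqrt n\sle(P)$ be the diameter of $P$. The function
\[
\varphi(h)=\int_{P\cap(P-h)}|\ind E(x+h)-\ind E(x)|\intd x
\]
vanishes for $|h|>d$. Let $k\geq1$ be an integer. If $x$ and $x+kh$ lie in $P$, then by convexity $x+jh\in P\cap(P-h)$ for $j=0,\dots,k-1$. The triangle inequality along these points gives $\varphi(kh)\leq k\varphi(h)$, and therefore
\[
\int_{\mathbb R^n}\varphi(h)\intd h
=
k^n\int_{|h|\leq d/k}\varphi(kh)\intd h
\leq
k^{n+1}\int_{|h|\leq d/k}\varphi(h)\intd h .
\]
Multiply by $k^{\delta-2}$ and sum over $k$. Since $\sum_{k\geq1}k^{\delta-2}\geq\int_1^\infty t^{\delta-2}\intd t=\frac1{1-\delta}$ and $n+\delta-1\geq0$, we get
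\[
\frac1{1-\delta}\int_{\mathbb R^n}\varphi(h)\intd h
\leq
\int_{\mathbb R^n}\varphi(h)\sum_{1\leq k\leq d/|h|}k^{n+\delta-1}\intd h
\leq
d^{n+\delta}\int_{\mathbb R^n}\frac{\varphi(h)}{|h|^{n+\delta}}\intd h .
\]
By the substitution $y=x+h$, the last integral is the double integral in the statement, while
\[
\int_{\mathbb R^n}\varphi(h)\intd h=2\lm{P\cap E}\lm{P\setminus E}\geq\theta_E(P)\sle(P)^{2n}.
\]
As $d^{n+\delta}\leq c_n\sle(P)^{n+\delta}$, the lemma follows.
\end{proof}

\section{Weighted fractional $(q,1)$-Poincar\'e inequality}

We now come to the theorem of Myyryl\"ainen, P\'erez and Weigt.

\begin{theorem}
\label{thm:main}
Suppose that $0\leq\delta<1$ and $1\leq q\leq\frac n{n-\delta}$, and put $\alpha=n-q(n-\delta)$. Let $\mu$ be a Radon measure and $f\in L^1_{\mathrm{loc}}(\mathbb R^n)$, and assume that $\mu\ll\mathcal L$ or that $f$ is continuous. Then every cube $Q\subset\mathbb R^n$ satisfies
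\[
\biggl(\int_Q|f-f_Q|^q\intd\mu\biggr)^{\frac1q}
\leq
C(1-\delta)\int_Q\int_Q\frac{|f(x)-f(y)|}{|x-y|^{n+\delta}}\intd y\,
(\Md_{\alpha,Q}\mu(x))^{\frac1q}\intd x
\]
with $C=2^{n+2}n^{\frac{n+1}2}$.
\end{theorem}

\begin{proof}
Write $\|\cdot\|$ for the norm of $L^q(Q,\mu)$ and $w=(\Md_{\alpha,Q}\mu)^{1/q}$. For $P\in\mathcal D(Q)$ set
\[
J(u,P)=\int_P\int_Q\frac{|u(x)-u(y)|}{|x-y|^{n+\delta}}\intd y\,w(x)\intd x .
\]
We may take $f$ to be Borel and finite, after changing it on a Lebesgue null set in the case $\mu\ll\mathcal L$.

\emph{Reduction to sets.}
Let $u_\lambda=\ind{\{f>\lambda\}}$. For all $x$ and $y$,
\[
f(x)-f(y)=\int_{\mathbb R}\bigl(u_\lambda(x)-u_\lambda(y)\bigr)\intd\lambda
\qquad\text{and}\qquad
|f(x)-f(y)|=\int_{\mathbb R}|u_\lambda(x)-u_\lambda(y)|\intd\lambda .
\]
Average the first identity over $y\in Q$ and apply Minkowski's integral inequality. Insert the second identity into $J$. This yields
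\[
\|f-f_Q\|\leq\int_{\mathbb R}\|u_\lambda-(u_\lambda)_Q\|\intd\lambda
\qquad\text{and}\qquad
J(f,Q)=\int_{\mathbb R}J(u_\lambda,Q)\intd\lambda .
\]
Neither integrand changes if $u_\lambda$ is replaced by $1-u_\lambda$. Moreover, $\mu(Q\cap\{f=\lambda\})=0$ for all but countably many $\lambda$. Fix such a $\lambda$, and let $E$ be one of the sets $Q\cap\{f>\lambda\}$ and $Q\cap\{f\leq\lambda\}$, chosen so that $\theta_E(Q)\leq\frac12$. It suffices to prove that
\begin{equation}
\label{eq:sets}
\|\ind E-\theta_E(Q)\|\leq C(1-\delta)J(\ind E,Q).
\end{equation}

\emph{The estimate for sets.}
The family $\mathcal P$ from Lemma~\ref{lem:CZ} covers $\mu$-almost all of $E$. This is clear if $\mu\ll\mathcal L$. If $f$ is continuous, it holds because every point of $E$ with $f\neq\lambda$ is a relative interior point of $E$. With $\mathcal S=\mathcal P\cup\{Q\}$, it follows that
\begin{equation}
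\label{eq:pointwise}
|\ind E-\theta_E(Q)|\leq2^{n+1}\sum_{P\in\mathcal S}\theta_E(P)\ind P
\qquad\mu\text{-almost everywhere in }Q.
\end{equation}
Indeed, on $Q\setminus E$ the left-hand side equals $\theta_E(Q)$, and on a cube $P\in\mathcal P$ it is at most $1<2^{n+1}\theta_E(P)$.

Each $P\in\mathcal S$ has $\theta_E(P)\leq\frac12$. By the choice of $\alpha$, it also satisfies $\mu(P)^{1/q}\leq\sle(P)^{n-\delta}w(x)$ for all $x\in P$. Hence Lemma~\ref{lem:iso} gives
\[
\theta_E(P)\mu(P)^{\frac1q}\leq c_n(1-\delta)J(\ind E,P).
\]
Taking norms in \eqref{eq:pointwise}, we arrive at
\[
\|\ind E-\theta_E(Q)\|
\leq
2^{n+1}\sum_{P\in\mathcal S}\theta_E(P)\mu(P)^{\frac1q}
\leq
2^{n+1}c_n(1-\delta)\sum_{P\in\mathcal S}J(\ind E,P).
\]
The last sum is at most $2J(\ind E,Q)$, because the cubes in $\mathcal P$ have disjoint interiors. This proves \eqref{eq:sets} and the theorem.
\end{proof}

\begin{remark}
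The same proof gives the Lorentz space refinement in~\cite[Remark~4.2]{MPW}. We used only that $\|\cdot\|$ is monotone, that it satisfies Minkowski's inequality for series and integrals, and that $\|\ind P\|=\mu(P)^{1/q}$. The $L^{q,1}(Q,\mu)$ norm, normalized as
\[
\|g\|=\int_0^\infty\mu(Q\cap\{|g|>t\})^{\frac1q}\intd t,
\]
has these properties too. The last is immediate. The others hold because this is a Banach function norm, and hence a supremum of functionals $g\mapsto\int_Q|g|v\intd\mu$ with $v\geq0$, see~\cite[Chapters~1 and~4]{BS}.
\end{remark}

As in~\cite{MPW}, a fractional Meyers--Ziemer inequality follows. For $\mu=\mathcal L$ and $q=\frac n{n-\delta}$ it is~\eqref{eq:bbm}.

\begin{corollary}
In the setting of Theorem~\ref{thm:main}, suppose also that $\mu(P)\leq C_\mu\sle(P)^{n-\alpha}$ for all $P\in\mathcal D(Q)$. Then
\[
\biggl(\int_Q|f-f_Q|^q\intd\mu\biggr)^{\frac1q}
\leq
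C\,C_\mu^{\frac1q}(1-\delta)\int_Q\int_Q\frac{|f(x)-f(y)|}{|x-y|^{n+\delta}}\intd y\intd x .
\]
\end{corollary}

\begin{proof}
The hypothesis says that $\Md_{\alpha,Q}\mu\leq C_\mu$ on $Q$.
\end{proof}

\end{document}
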